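\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{A numerical criterion for twisted constant scalar curvature K\"ahler metrics with a large twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

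\maketitle

\begin{abstract}
Let $\omega$ be a K\"ahler metric on a compact complex manifold, and let $\alpha$ be a closed semipositive $(1,1)$-form of positive volume. We prove that $S(\omega')-R\Lambda_{\omega'}\alpha=\mathrm{const}$ has a solution $\omega'\in[\omega]$ for all large $R$ if and only if the pair $([\omega],[\alpha])$ is $J$-nef. In particular the $J$-equation $\Lambda_{\omega'}\alpha=\mathrm{const}$ need not be solvable. The lower bound on $R$ is explicit, and stays bounded up to the wall of $J$-stability. For K\"ahler $\alpha$ we show that solutions persist to a distance of order exactly $R^{-1/2}$ beyond the wall, and that for $J$-nef pairs they converge as $R\to\infty$ to the weak solution of the $J$-equation.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

\subsection{Large twists and the start of the continuity path}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n\ge2$. We put $V:=\int_X\omega^n$, $\omega_u:=\omega+\ddc u$ and $\cH:=\{u\in C^\infty(X,\rl)\mid\omega_u>0\}$. Given a smooth closed $(1,1)$-form $\alpha\ge0$ and $R>0$, the metric $\omega_u$ is called \textbf{$R\alpha$-twisted cscK} if
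\begin{equation}\label{tcsck}
S(\omega_u)-R\Lambda_{\omega_u}\alpha=\mathrm{const},
\end{equation}
where $S$ is the scalar curvature and $\Lambda$ is the trace. With $t=1/(1+R)$, this is the continuity path that X.X.~Chen \cite{chenpath} proposed for finding constant scalar curvature K\"ahler (cscK) metrics. At $t=0$ it becomes the \textbf{$J$-equation}
\begin{equation}\label{jeq}
\Lambda_{\omega_u}\alpha=c,\qquad c=c_\alpha:=\frac nV\int_X\alpha\wedge\omega^{n-1}.
\end{equation}
Hashimoto \cite[Theorem 1.2]{hashimoto} proved that if $\alpha$ is K\"ahler and (\ref{jeq}) has a solution, then so does (\ref{tcsck}) for all large $R$. The case $\alpha=\omega$ is also due to Zeng \cite{zeng}. This leaves the following problem.

\begin{problem}\label{prob}
For exactly which $[\omega]$ and $\alpha$ is (\ref{tcsck}) solvable for all large $R$, and how large must $R$ be?
\end{problem}

For an irreducible subvariety $Z\subset X$ of dimension $0\le p\le n-1$, set
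\[
\gamma_Z(\alpha):=\frac{\int_Z(p\,\alpha\wedge\omega^{p-1}-c_\alpha\,\omega^p)}{(n-p)\int_Z\omega^p},\qquad\gamma(\alpha):=\sup_Z\gamma_Z(\alpha).
\]
These numbers make sense for any closed real $(1,1)$-form, depend only on cohomology classes, and satisfy $\gamma_Z(\alpha+t\omega)=\gamma_Z(\alpha)-t$. The pair $([\omega],[\alpha])$ is called \textbf{$J$-nef} if $\gamma(\alpha)\le0$, and we refer to $\{\gamma=0\}$ as the \textbf{wall}.

Let $\alpha$ be K\"ahler. G.~Chen \cite{gchen} proved that (\ref{jeq}) is solvable if and only if $\gamma(\alpha)<0$. By Datar--Pingali \cite{datarpingali} in the projective case and Song \cite{song} in general, it is enough that $\gamma_Z(\alpha)<0$ for each $Z$, as conjectured in \cite{lejsze}. Hashimoto's theorem therefore covers the region $\gamma<0$. In that region, the existence theorem of Chen--Cheng \cite{chencheng} and the coercivity of the $J$-functional \cite{colsze,sd} also give an effective bound on $R$, of order $1/|\gamma(\alpha)|$. On the wall, the coercivity estimates that come from Tian's invariant or the $\delta$-invariant (see \cite{dervan,sd,zhang}) do not improve as $R$ grows, so they give existence only under further hypotheses involving $K_X$. The $J$-equation on the wall has recently been studied in depth \cite{murakami,fu,liufinite,fangma,liuslope}, but to our knowledge Problem \ref{prob} has remained open there.

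Our main result solves it. Let $\lambda>0$ be Tian's invariant of $[\omega]$ \cite{tian}, i.e.~the supremum of those $l$ for which $\int_Xe^{-l(u-\sup u)}\omega^n$ is bounded over all $\omega$-plurisubharmonic ($\omega$-psh) functions $u$. Fix $B\ge0$ such that both classes $B[\omega]\pm[\Ric(\omega)]$ are nef, and put
\begin{equation}\label{kappa}
\kappa=\kappa(\alpha):=\frac{1}{4n^2(n+1)8^{n+1}}\cdot\frac{\lambda\int_X\alpha^n}{c^{n-1}V}.
\end{equation}

\begin{theorem}\label{main}
Let $\alpha\ge0$ be a smooth closed $(1,1)$-form with $\int_X\alpha^n>0$. The following are equivalent.
\begin{enumerate}
\item The class $[\omega]$ contains an $R\alpha$-twisted cscK metric for all large enough $R$.
\item The class $[\omega]$ contains an $R\alpha$-twisted cscK metric for an unbounded set of $R>0$.
\item The pair $([\omega],[\alpha])$ is $J$-nef: $\int_Z(c\,\omega^p-p\,\alpha\wedge\omega^{p-1})\ge0$ for every irreducible subvariety $Z$ of dimension $1\le p\le n-1$.
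\end{enumerate}
If they hold, such a metric exists for every $R>4n^4B^2/\kappa$.
\end{theorem}

The bound on $R$ depends only on $X$ and the two classes. It does not involve $\gamma(\alpha)$, and it is bounded when the classes range over a compact subset of the K\"ahler cone. The new content is the implication $3\Rightarrow1$ together with this bound. The implication $2\Rightarrow3$ is a slope computation of a known kind \cite{stoppa,lejsze,dervan}.

\begin{remark}
Let $X$ be the blow-up of $\mathbb P^2$ at a point, with line class $\ell$ and exceptional class $e$. For $[\omega]=2\ell-e$ and $[\alpha]=5\ell-4e$ we have $c=4$ and $c[\omega]-[\alpha]=3\ell$, so $\gamma(\alpha)=0$. Here the continuity path has a solution for every small $t>0$, but has none at $t=0$.
\end{remark}

\begin{remark}
The hypothesis $\int_X\alpha^n>0$ cannot be removed. Let $X=Y\times Y'$ with $\omega=\omega_Y+\omega_{Y'}$, where $[\omega_{Y'}]$ has nonzero Futaki invariant, and let $\alpha=\omega_Y$. Then $\Lambda_\omega\alpha$ is constant, so the pair is $J$-nef. On potentials pulled back from $Y'$, the twisted $K$-energy equals the $K$-energy of $Y'$, which is unbounded below. By Theorem \ref{cc} below, (\ref{tcsck}) has no solution for any $R$.
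\end{remark}

On the wall there is no smooth solution of (\ref{jeq}) to perturb, and the $J$-functional $\cJ_\alpha$ is not coercive. We show that the sum of the entropy $\Ent$ and $R\cJ_\alpha$ nevertheless becomes arbitrarily coercive as $R$ grows. These functionals are recalled in \S\ref{secfun}, and $N$ denotes Aubin's functional $I-J$.

\begin{theorem}\label{ineq}
Suppose that $[\alpha]$ is nef, $\int_X\alpha^n>0$, and $([\omega],[\alpha])$ is $J$-nef. For every $R>0$ and every $k<\sqrt{\kappa R}$ there is a constant $C$ such that
\[
\Ent(u)+R\cJ_\alpha(u)\ge kN(u)-C\qquad\text{for all }u\in\cH.
\]
\end{theorem}

The order $\sqrt R$ is optimal at every pair of K\"ahler classes on the wall. This determines how far beyond the wall the solutions persist.

\begin{theorem}\label{sharp}
Suppose that $\alpha$ is K\"ahler and $\gamma(\alpha)=0$, so that $\gamma(\alpha-\epsilon\omega)=\epsilon$. There is $C=C(\omega,\alpha)>1$ such that, for $R\ge C$ and $0\le\epsilon\le1/C$, an $R(\alpha-\epsilon\omega)$-twisted cscK metric in $[\omega]$ exists if $R\epsilon^2\le1/C$, and does not exist if $R\epsilon^2\ge C$.
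\end{theorem}

Finally we identify the limit of the path at $t=0$. For a $J$-nef pair with $\alpha$ K\"ahler, Murakami \cite[Theorem 1.7]{murakami} proved that (\ref{jeq}) has a unique \textbf{weak solution}. This is a closed positive current $T\in[\omega]$ whose non-pluripolar products satisfy $c\langle T^p\rangle\ge p\,\alpha\wedge\langle T^{p-1}\rangle$ for $1\le p\le n$, with equality for $p=n$.

\begin{theorem}\label{limit}
Suppose that $\alpha$ is K\"ahler and $([\omega],[\alpha])$ is $J$-nef. As $R\to\infty$, the $R\alpha$-twisted cscK metrics in $[\omega]$ converge as currents to the weak solution of the $J$-equation.
\end{theorem}

\subsection{Relationship to $J$-stability}

Let $L$ and $L'$ be ample line bundles, with K\"ahler forms $\omega\in2\pi c_1(L)$ and $\alpha\in2\pi c_1(L')$. A normal ample test configuration $\mathcal X$ for $(X,L)$ has a minimum norm $\|\mathcal X\|_m$, which vanishes only if $\mathcal X$ is trivial, and a non-Archimedean entropy $H^{\mathrm{NA}}(\mathcal X)\ge0$ \cite{dervan,bhj1}. It also has the invariant $\cJ_{L'}^{\mathrm{NA}}(\mathcal X)$ of Lejmi--Sz\'ekelyhidi \cite{lejsze}. The triple $(X,L,L')$ is \textbf{$J$-semistable} if $\cJ_{L'}^{\mathrm{NA}}(\mathcal X)\ge0$ for all $\mathcal X$, and \textbf{$J$-stable} if moreover the inequality is strict whenever $\|\mathcal X\|_m>0$.

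The $J$-equation corresponds to the \emph{uniform} version of $J$-stability \cite{gchen}, which Hattori \cite{hattori} showed to be strictly stronger. Our results give the analytic meaning of the non-uniform version.

\begin{corollary}\label{cor}
The following are equivalent: (a) $(X,L,L')$ is $J$-semistable; (b) it is $J$-stable; (c) $[\omega]$ contains an $R\alpha$-twisted cscK metric for all large $R$. If they hold, there is $C=C(X,L,L')>0$ such that every normal ample test configuration satisfies
\begin{equation}\label{naineq}
\|\mathcal X\|_m^2\le C\,H^{\mathrm{NA}}(\mathcal X)\,\cJ_{L'}^{\mathrm{NA}}(\mathcal X).
\end{equation}
\end{corollary}

For surfaces, the equivalence of (a) and (b) is due to Hattori \cite[Proposition 7.4]{hattori}.

\subsection{Remaining questions}

We have not optimised the dimensional constant in (\ref{kappa}). Also, Theorem \ref{limit} gives only weak convergence, whereas Fang--Ma \cite{fangma} proved that the limit is smooth outside the union of the subvarieties with $\gamma_Z(\alpha)=0$.

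\begin{question}
Is the convergence in Theorem \ref{limit} locally smooth outside this set?
\end{question}

\begin{question}
In Theorem \ref{sharp}, let $R(\epsilon)$ be the supremum of those $R$ for which a solution exists. Does $\epsilon^2R(\epsilon)$ converge as $\epsilon\to0$, and can its limit be computed from the subvarieties with $\gamma_Z(\alpha)=0$?
\end{question}

\section{Energy functionals and the $J$-operator}

\subsection{The twisted $K$-energy}\label{secfun}

We write $\PSH_0$ for the set of $\omega$-psh functions with supremum $0$, which is compact in $L^1$, and $\cH_0:=\cH\cap\PSH_0$. For $u\in\cH$ and a closed real $(1,1)$-form $\beta$, put $\mu_u:=\omega_u^n/V$ and
\begin{gather*}
E(u):=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j},\qquad
E_\beta(u):=\frac1V\sum_{j=0}^{n-1}\int_Xu\,\beta\wedge\omega_u^j\wedge\omega^{n-1-j},\\
\cJ_\beta:=E_\beta-c_\beta E,\qquad N(u):=\cJ_\omega(u)=E(u)-\int_Xu\,\mu_u\ge0,\qquad\Ent(u):=\int_X\log\frac{\omega_u^n}{\omega^n}\,\mu_u.
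\end{gather*}
The last three are unchanged by adding a constant to $u$. The functional $\cJ_\beta$ is linear in $\beta$, and its differential at $u$ is $(\Lambda_{\omega_u}\beta-c_\beta)\mu_u$. The solutions of (\ref{tcsck}) are the critical points of the twisted $K$-energy
\[
\cM_{R\alpha}:=\Ent-\cJ_{\Ric(\omega)}+R\cJ_\alpha.
\]

We use the following standard inequalities (see \cite{gz}), valid for bounded $\omega$-psh functions and $\alpha\ge0$:
\begin{gather}
E(u)-E(v)\ge\int_X(u-v)\mu_u,\qquad E_\alpha(u)-E_\alpha(v)\ge\frac nV\int_X(u-v)\,\alpha\wedge\omega_u^{n-1},\label{concave}\\
0\le-E(u)\le\int_X(-u)\mu_u\le-(n+1)E(u)\qquad\text{if }u\le0,\label{energy}\\
-E(u)\le nN(u)+C\qquad\text{if }\sup u=0.\label{EN}
\end{gather}
By Jensen's inequality, for $0<l<\lambda$ there is $C_l$ such that
\begin{equation}\label{jensen}
l\int_X(-\rho)\mu_u\le\Ent(u)+C_l\qquad\text{for all }\rho\in\PSH_0,\ u\in\cH.
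\end{equation}

\begin{definition}
The \textbf{threshold} of a functional $\mathcal F$ on $\cH$ is $\Gamma(\mathcal F):=\sup\{k\in\rl\mid\mathcal F-kN\text{ is bounded below}\}$.
\end{definition}

We have $\cJ_{\beta+\ddc f}(u)-\cJ_\beta(u)=\int_Xf(\mu_u-\mu_0)$, which is bounded. It follows that $\Ent$, $\cJ_\beta$ and $N$, viewed as functions of the metric $\omega_u$, change by bounded amounts when $\omega$ and $\beta$ are changed within their classes. Thus the thresholds considered below depend only on the classes.

\begin{theorem}\label{cc}
Let $\alpha\ge0$ be smooth and closed, and let $R>0$.
\begin{enumerate}
\item \emph{(Chen--Cheng \cite[Theorem 4.1]{chencheng})} If $\Gamma(\cM_{R\alpha})>0$, then (\ref{tcsck}) has a solution in $\cH$.
\item \emph{(Berman--Berndtsson \cite{bb}, Berman--Darvas--Lu \cite{bdl})} A solution of (\ref{tcsck}) minimises $\cM_{R\alpha}$ over $\cH$, and also over $\omega$-psh functions with bounded Laplacian. In particular its existence implies $\Gamma(\cM_{R\alpha})\ge0$.
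\end{enumerate}
\end{theorem}

The continuity method in \cite{chencheng} starts from the theorem of Hashimoto and Zeng, so our results build on theirs.

\begin{lemma}\label{ricci}
We have $|\Gamma(\cM_{R\alpha})-\Gamma(\Ent+R\cJ_\alpha)|\le2n^2B$.
\end{lemma}

\begin{proof}
Let $B'>B$. Each of the classes $\pm[\Ric(\omega)]$ contains a form $\beta\le B'\omega$, and $|c_\beta|\le nB'$. For $u\in\cH_0$ we have $E_\beta(u)\ge B'E_\omega(u)\ge nB'E(u)$. Hence $\cJ_\beta(u)\ge2nB'E(u)\ge-2n^2B'N(u)-C$ by (\ref{EN}). Thus $|\cJ_{\Ric(\omega)}|\le2n^2B'N+C$, and we let $B'\to B$.
\end{proof}

\subsection{The $J$-operator}

Let $\alpha$ be K\"ahler. For a $(1,1)$-form $\chi>0$ at a point, let $0<x_1\le\dots\le x_n$ be the eigenvalues of $\alpha$ with respect to $\chi$. For $b>0$ put
\[
P(\chi):=x_2+\dots+x_n=\Lambda_\chi\alpha-x_1,\qquad Q_b(\chi):=b\chi^n-n\alpha\wedge\chi^{n-1}=(b-\Lambda_\chi\alpha)\chi^n.
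\]
Both $\Lambda_\chi\alpha$ and $P(\chi)$ are convex nondecreasing functions of the matrix $\chi^{-1}$. Hence they are convex and nonincreasing in $\chi$. They are also homogeneous of degree $-1$. Note that $\int_XQ_b(\omega_u)=(b-c)V$.

\begin{theorem}[G.~Chen {\cite[Theorems 1.1, 1.11 and 1.14]{gchen}}]\label{gc}
Let $\alpha$ be K\"ahler.
\begin{enumerate}
\item The equation (\ref{jeq}) has a solution in $\cH$ if and only if $\gamma(\alpha)<0$.
\item Let $b\ge c$, and suppose that $P(\omega_u)<b$ for some $u\in\cH$. Let $f>-b^{1-n}/(2n)$ be a smooth function with $\int_Xf\alpha^n=(b-c)V$. Then there is $v\in\cH_0$ with $Q_b(\omega_v)=f\alpha^n$ and $P(\omega_v)<b$.
\end{enumerate}
\end{theorem}

It is essential for us that $f$ may be slightly negative.

\begin{definition}
An $\omega$-psh function $\rho$ satisfies $P(\omega_\rho)\le b$ in the \textbf{viscosity sense} if, whenever $q\in C^\infty(X,\rl)$ and $\rho-q$ attains its maximum at $x$, we have $\omega_q>0$ and $P(\omega_q)\le b$ at $x$. The inequality $\Lambda_{\omega_\rho}\alpha\le b$ in the viscosity sense is defined in the same way.
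\end{definition}

\section{Proof of Theorem \ref{ineq}}

We first prove the inequality when the $J$-equation is solvable, with a slope that does not depend on the distance to the wall, and then pass to the limit. The additive constant is allowed to degenerate in this limit. Accordingly, in \S\S\ref{secsub}--\ref{secmax} we assume that
\begin{equation}\label{standing}
\alpha\text{ is K\"ahler and }\Lambda_\omega\alpha=c.
\end{equation}
Then $P(\omega)<c$, so Theorem \ref{gc}(2) applies for every $b\ge c$. We set
\[
\eta:=\frac{\int_X\alpha^n}{2n^2c^{n-1}V}.
\]
Since $\alpha^n\le(c/n)^n\omega^n$, we have $0<\eta<c$.

\subsection{Construction of a singular strict subsolution}\label{secsub}

With an unspecified $\eta>0$, the following is a consequence of G.~Chen's mass concentration theorem \cite[Theorem 1.18]{gchen}. We need the explicit value. We obtain it from Lamari's duality argument \cite{lamari} and the Cauchy--Schwarz argument of Chiose and Popovici \cite{chiose,popovici}. See \cite{clnq} and its references for other uses of such duality for equations of this type.

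\begin{proposition}\label{sub}
There is $\rho\in\PSH_0$ with $P(\omega_\rho)\le c-\eta$ in the viscosity sense.
\end{proposition}

\begin{proof}
At each point let $\mathcal C:=\{\chi>0\mid P(\chi)\le c-\eta\}$. This set is convex and stable under adding semipositive forms. It is closed, because its elements satisfy $\chi\ge\alpha/c$. For a positive definite $(n-1,n-1)$-form $\Omega$ put $h(\Omega):=\inf_{\chi\in\mathcal C}\chi\wedge\Omega\ge0$. In an $\alpha$-unitary frame $h$ is a fixed concave, homogeneous, nondecreasing function of $\Omega$, so it is continuous. By the homogeneity of $P$,
\begin{equation}\label{hbound}
(c-\eta)h(\Omega)\le P(\chi)\,\chi\wedge\Omega\qquad\text{for all }\chi>0.
\end{equation}

We claim that every smooth $\Omega>0$ with $\partial\bar\partial\Omega=0$ satisfies
\begin{equation}\label{dual}
\int_Xh(\Omega)\le\int_X\omega\wedge\Omega.
\end{equation}
Normalise $\int_X\omega\wedge\Omega=1$. By Theorem \ref{gc} there is $v\in\cH_0$ with $P(\omega_v)<c$ and
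\[
Q_c(\omega_v)=n\eta V\,\omega\wedge\Omega-\frac{c^{1-n}}{2n}\alpha^n,
\]
as the right hand side has integral zero. The eigenvalues $x_i$ of $\alpha$ with respect to $\omega_v$ are less than $c$, so $x_1\omega_v^n=\alpha^n/(x_2\cdots x_n)\ge c^{1-n}\alpha^n$. Therefore
\[
(c-P(\omega_v))\,\omega_v^n=Q_c(\omega_v)+x_1\omega_v^n\ge n\eta V\,\omega\wedge\Omega.
\]
Put $g:=\omega\wedge\Omega/\omega_v^n$. Using $\omega\le(\Lambda_{\omega_v}\omega)\,\omega_v$ and the Cauchy--Schwarz inequality, we get
\[
\int_X(c-P(\omega_v))\,\omega_v\wedge\Omega\ge n\eta V\int_X\frac{g^2}{\Lambda_{\omega_v}\omega}\,\omega_v^n\ge n\eta V\,\frac{\left(\int_Xg\,\omega_v^n\right)^2}{\int_X(\Lambda_{\omega_v}\omega)\,\omega_v^n}=\eta.
\]
Since $\int_X\omega_v\wedge\Omega=1$, this says that $\int_XP(\omega_v)\,\omega_v\wedge\Omega\le c-\eta$. Now (\ref{dual}) follows from (\ref{hbound}).

Let $\mathcal D$ be the Fr\'echet space of smooth real $(n-1,n-1)$-forms. By (\ref{dual}), the open convex cone $\{(\Omega,t)\mid\Omega>0,\ t<\int_Xh(\Omega)\}$ in $\mathcal D\times\rl$ does not meet the subspace $\{(\Omega,\int_X\omega\wedge\Omega)\mid\partial\bar\partial\Omega=0\}$. The Hahn--Banach theorem gives a current $T$ and $s\in\rl$ such that $T(\Omega)-st$ is positive on the cone and zero on the subspace. Testing with $(\omega^{n-1},-1)$ and $(\omega^{n-1},V)$ shows that $s>0$, so we may take $s=1$. Then $T(\Omega)\ge\int_Xh(\Omega)\ge0$ for all $\Omega>0$, and $T-\omega$ annihilates every $\partial\bar\partial$-closed form. Hence $T$ is a closed positive current in $[\omega]$, and $T=\omega_\rho$ for some $\rho\in\PSH_0$.

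Suppose that $\rho-q$ attains its maximum at $x$ and that $\omega_q(x)\notin\mathcal C$. Separating $\omega_q(x)$ from $\mathcal C$ gives $\Omega_0\ge0$ with $\omega_q\wedge\Omega_0<\inf_{\chi\in\mathcal C}\chi\wedge\Omega_0$ at $x$. Adding a small positive form, we may assume $\Omega_0>0$. Extend $\Omega_0$ with constant coefficients in a chart. Testing $T$ against $\zeta\Omega_0+\epsilon\omega^{n-1}$, for cut-off functions $\zeta\ge0$ and $\epsilon\to0$, gives $T\wedge\Omega_0\ge h(\Omega_0)$. Hence
\[
\ddc(\rho-q)\wedge\Omega_0\ge h(\Omega_0)-\omega_q\wedge\Omega_0>0
\]
near $x$. So $\rho-q$ is strictly subharmonic near $x$ for a constant coefficient Laplacian, which contradicts the maximum principle.
\end{proof}

\subsection{Two energy inequalities}

\begin{lemma}\label{convex}
Let $\delta\ge0$, and let $u,w\in\cH$ with $Q_{c+\delta}(\omega_w)\ge0$. Then
\[
\cJ_\alpha(u)-\cJ_\alpha(w)\ge\delta\,(E(u)-E(w))-\frac1V\int_X(u-w)\,Q_{c+\delta}(\omega_w).
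\]
In particular, taking $w=0$ and $\delta=0$, we have $\cJ_\alpha\ge0$ on $\cH$.
\end{lemma}

\begin{proof}
Join $w$ to $u$ by the weak geodesic of \cite{chengeod}, parametrised by $[0,1]$, and let $\xi$ be its initial velocity. The geodesic is pointwise convex in time, so $\xi\le u-w$. Along it $E$ is affine and $\cJ_\alpha$ is convex \cite{chenflow,bb}. Hence $E(u)-E(w)=\int_X\xi\,\mu_w$ and
\[
\cJ_\alpha(u)-\cJ_\alpha(w)\ge\int_X\xi\,(\Lambda_{\omega_w}\alpha-c)\mu_w=\delta\int_X\xi\,\mu_w-\frac1V\int_X\xi\,Q_{c+\delta}(\omega_w).
\]
The lemma follows, since $\xi\le u-w$ and $Q_{c+\delta}(\omega_w)\ge0$.
\end{proof}

\begin{lemma}\label{young}
For $u\in\cH$ and $v\in\cH_0$ we have
\[
4\int_X(-v)\mu_u\le N(u)-(n+1)4^{n+1}E(v)+4^n.
\]
\end{lemma}

\begin{proof}
By the Aubin--Yau theorem \cite{aubin,yau} there is $y\in\cH$ with $\omega_y^n=4^ne^{y-4v}\omega_v^n$. At a maximum point of $y-4v$ we have $\omega_y\le4\omega_v$, so $y\le4v\le0$ on $X$. By (\ref{concave}),
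\[
4\int_X(-v)\mu_u\le\int_X(-y)\mu_u\le N(u)-E(y).
\]
By (\ref{energy}) and the inequality $se^{-s}\le1$,
\[
-E(y)\le\int_X(-y)\mu_y=4^n\int_X\bigl(-4v+(4v-y)\bigr)e^{y-4v}\mu_v\le4^{n+1}\int_X(-v)\mu_v+4^n.
\]
Applying (\ref{energy}) to $v$ finishes the proof.
\end{proof}

\subsection{Applying the maximum principle}\label{secmax}

The next proposition is the main step. Given $u$, we solve two equations of $J$-type with source $\omega_u^n$, and compare their solutions by means of $\rho$. Comparison with the solution of an auxiliary equation is in the spirit of Chen--Cheng and of Guo--Phong--Tong \cite{gpt}. Put $\theta_n:=2/((n+1)8^{n+1})$.

\begin{proposition}\label{key}
Let $0<l<\lambda$ and $0<a\le1/2$. There is a constant $C$ such that
\[
\cJ_\alpha(u)\ge\theta_na\eta\left(\frac12N(u)-\frac al\,\Ent(u)\right)-C\qquad\text{for all }u\in\cH.
\]
\end{proposition}

\begin{proof}
Set $\sigma:=a\eta<c$ and $\delta:=\theta_n\sigma$, so that $2^{n+1}\delta<\sigma$. Constants denoted by $C$ may depend on $\omega,\alpha,a,l$, but not on $u$.

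\emph{Step 1: the first equation.} By Theorem \ref{gc} there is $w\in\cH_0$ with
\begin{equation}\label{eqw}
Q_{c+\delta}(\omega_w)=\delta\,\omega_u^n.
\end{equation}
Since $\cJ_\alpha(w)\ge0$ and $E(w)\le0$, Lemma \ref{convex} gives
\begin{equation}\label{step1}
\cJ_\alpha(u)\ge\delta\left(N(u)-\int_X(-w)\mu_u\right).
\end{equation}

\emph{Step 2: the second equation.} Let $A:=2c(2/\delta)^n$. As $\int_X(-w)\alpha^n\le C$, there is $\tau>1$, independent of $u$, such that
\[
A\int_{\{w<1-\tau\}}\alpha^n<(\sigma-2^{n+1}\delta)V.
\]
Take a smooth $\zeta:\rl\to[0,1]$ equal to $1$ on $(-\infty,-\tau]$ and to $0$ on $[1-\tau,\infty)$. Put $g:=A\zeta(w)+g_0$, where the constant $g_0>0$ is chosen so that $\int_Xg\,\alpha^n=(\sigma-2^{n+1}\delta)V$. Then $0<g\le C$ on $X$, and $g>A$ on $\{w\le-\tau\}$. By Theorem \ref{gc} there is $v\in\cH_0$ with
\begin{equation}\label{eqv}
Q_{c+\sigma}(\omega_v)=2^{n+1}\delta\,\omega_u^n+g\,\alpha^n.
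\end{equation}
Apply Lemma \ref{convex} with $(0,v,\sigma)$ in place of $(u,w,\delta)$. Since $\cJ_\alpha(v)\ge0$ and $\int_X(-v)g\,\alpha^n\le C$, we obtain
\[
-E(v)\le\frac1{\sigma V}\int_X(-v)\,Q_{c+\sigma}(\omega_v)\le\frac2{(n+1)4^{n+1}}\int_X(-v)\mu_u+C.
\]
Substituting this in Lemma \ref{young} gives
\begin{equation}\label{step2}
\int_X(-v)\mu_u\le\frac12N(u)+C.
\end{equation}

\emph{Step 3: comparison.} Let $\rho$ be as in Proposition \ref{sub}. We claim that
\begin{equation}\label{step3}
w\ge a\rho+(1-a)v-\tau.
\end{equation}
Let $x$ be a maximum point of the upper semicontinuous function $a\rho+(1-a)v-w$. As $\rho,v\le0$, it suffices to show that $w(x)>-\tau$. Using the test function $q=(w-(1-a)v)/a$, we find that at $x$
\[
\omega_w=a\omega_q+(1-a)\omega_v,\qquad\omega_q>0,\qquad P(\omega_q)\le c-\eta.
\]
In particular $\omega_w^n\ge2^{-n}\omega_v^n$ at $x$.

Suppose that $w(x)\le-\tau$. At $x$ we then have $2c\,\omega_v^n\ge Q_{c+\sigma}(\omega_v)>A\alpha^n$, and so $\alpha^n<\delta^n\omega_w^n$. Thus the smallest eigenvalue of $\alpha$ with respect to $\omega_w$ is less than $\delta$. By the convexity of $P$,
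\begin{align*}
c+\delta-\Lambda_{\omega_w}\alpha\ge c-P(\omega_w)&\ge c-a(c-\eta)-(1-a)\Lambda_{\omega_v}\alpha\\
&=\sigma+(1-a)(c-\Lambda_{\omega_v}\alpha)\ge(1-a)(c+\sigma-\Lambda_{\omega_v}\alpha).
\end{align*}
The last expression is positive by (\ref{eqv}). Multiplying by $\omega_w^n\ge2^{-n}\omega_v^n$ and using (\ref{eqw}) and (\ref{eqv}), we get at $x$
\[
\delta\,\omega_u^n=Q_{c+\delta}(\omega_w)\ge2^{-n-1}Q_{c+\sigma}(\omega_v)>\delta\,\omega_u^n.
\]
This contradiction proves (\ref{step3}).

Finally, (\ref{step3}), (\ref{jensen}) and (\ref{step2}) give
\[
\int_X(-w)\mu_u\le a\int_X(-\rho)\mu_u+\int_X(-v)\mu_u+\tau\le\frac al\,\Ent(u)+\frac12N(u)+C,
\]
and the proposition follows from (\ref{step1}).
\end{proof}

\subsection{Passing to the wall}

Assume (\ref{standing}) for the moment. Given $R>0$ and $0<l<\lambda$, put $a:=\sqrt{l/(\theta_n\eta R)}$. We claim that
\[
\Ent+R\cJ_\alpha\ge\frac l{2a}N-C=\frac12\sqrt{\theta_n\eta lR}\;N-C.
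\]
If $a\le1/2$, this is Proposition \ref{key} multiplied by $R$. If $a>1/2$, it follows from $\cJ_\alpha\ge0$ and $\Ent\ge lN-C$, the latter being (\ref{jensen}) with $\rho=u\in\cH_0$. Since $\kappa=\theta_n\eta\lambda/4$, letting $l\to\lambda$ gives
\begin{equation}\label{lower}
\Gamma(\Ent+R\cJ_\alpha)\ge\sqrt{\kappa(\alpha)R}.
\end{equation}

Now let $\alpha$ be as in Theorem \ref{ineq}. Then $c>0$, because $[\alpha]$ is nef and big. For $t>0$ choose a K\"ahler form $\alpha_t\in[\alpha]+t[\omega]$. We have $\gamma(\alpha_t)\le-t$, so by Theorem \ref{gc} some metric in $[\omega]$ satisfies (\ref{standing}) with $\alpha_t$ in place of $\alpha$. Both sides of (\ref{lower}) depend only on the classes. Hence
\[
\Gamma(\Ent+R\cJ_\alpha)+Rt=\Gamma(\Ent+R\cJ_{\alpha_t})\ge\sqrt{\kappa(\alpha_t)R}.
\]
As $t\to0$ we have $\kappa(\alpha_t)\to\kappa(\alpha)$. So (\ref{lower}) holds for $\alpha$, which proves Theorem \ref{ineq}.

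\section{Proofs of Theorems \ref{main} and \ref{sharp}}

\subsection{An upper bound for the threshold}

We use the analytic form of the deformation to the normal cone, as in Demailly--P\u aun \cite{dp} and Stoppa \cite{stoppa}. The leading term of $\cJ_\beta$ below is the one found by Lejmi--Sz\'ekelyhidi \cite{lejsze}.

\begin{proposition}\label{upper}
Let $\alpha$ be a closed real $(1,1)$-form and $Z\subsetneq X$ an irreducible subvariety. There is $C=C(\omega,\alpha,Z)$ such that $\Gamma(\Ent+R\cJ_\alpha)\le-\gamma_Z(\alpha)R+C\sqrt R$ for all $R\ge1$.
\end{proposition}

\begin{proof}
Replacing $\alpha$ by $\alpha+\gamma_Z(\alpha)\omega$, we may assume that $\gamma_Z(\alpha)=0$. Let $r$ be the codimension of $Z$. Put $F:=\sum_j\zeta_j^2\sum_k|f_{jk}|^2$, where $\{\zeta_j^2\}$ is a partition of unity and the $f_{jk}$ generate the ideal of $Z$ near the support of $\zeta_j$. For $t\ge0$ set
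\[
\psi:=\log F,\qquad\psi_t:=\log(F+e^{-t}),\qquad y:=\frac F{F+e^{-t}}.
\]
By \cite[Lemma 2.1]{dp} and the smoothness of $F$, we have $-C\omega\le\ddc\psi_t\le Ce^t\omega$. So there is $s_0>0$ such that $s\psi_t\in\cH$ for all $0<s\le s_0$ and $t\ge0$.

Let $\pi:\tilde X\to X$ be a principalisation of the ideal of $Z$, with divisor $D$. We omit $\pi^*$ from the notation. On $\tilde X$ we have $\ddc\psi=2\pi[D]+\vartheta$ with $\vartheta$ smooth and closed. Let $\Theta$ be a closed $(n-k,n-k)$-form on $X$. Since $D$ maps to $Z$ and $(-D)^r$ pushes forward to $-[Z]$,
\begin{equation}\label{segre}
\int_{\tilde X}\vartheta^k\wedge\Theta=0\quad\text{if }1\le k<r,\qquad\int_{\tilde X}\vartheta^k\wedge\Theta=-(2\pi)^r\int_Z\Theta\quad\text{if }k=r.
\end{equation}
Off $D$ we have $\partial_t\psi_t=y-1$ and, for $k\ge1$,
\[
(\ddc\psi_t)^k=y^k\vartheta^k+ky^{k-1}\sqrt{-1}\partial y\wedge\bar\partial\psi\wedge\vartheta^{k-1}.
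\]
The function $\frac k{k+1}y^{k+1}-y^k$ is a primitive of $k(y-1)y^{k-1}$. It is smooth on $\tilde X$ and vanishes on $D$. Integration by parts therefore gives
\[
\int_X\partial_t\psi_t\,(\ddc\psi_t)^k\wedge\Theta=\int_{\tilde X}\frac{y^{k+1}}{k+1}\vartheta^k\wedge\Theta\longrightarrow\frac1{k+1}\int_{\tilde X}\vartheta^k\wedge\Theta\qquad(t\to\infty).
\]
For $k=0$ the left hand side tends to $0$.

For a closed real $(1,1)$-form $\beta$, put $\Theta_p:=p\beta\wedge\omega^{p-1}-c_\beta\omega^p$. Then
\[
\frac d{dt}\cJ_\beta(s\psi_t)=\frac1V\sum_{k=0}^n\binom nks^{k+1}\int_X\partial_t\psi_t\,(\ddc\psi_t)^k\wedge\Theta_{n-k}.
\]
By (\ref{segre}) there is $A_Z>0$, independent of $\beta$, such that
\begin{equation}\label{slopeJ}
\lim_{t\to\infty}\frac{\cJ_\beta(s\psi_t)}t=-\gamma_Z(\beta)A_Zs^{r+1}+O(s^{r+2}).
\end{equation}

For the entropy, note that $\log(\omega_{s\psi_t}^n/\omega^n)\le nt+C$ on $X$, while $\omega_{s\psi_t}\to\omega+s\vartheta$ uniformly on $\{\psi>-m\}$ for each $m$. Letting $t\to\infty$ and then $m\to\infty$, and using (\ref{segre}), we get
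\begin{equation}\label{slopeH}
\limsup_{t\to\infty}\frac{\Ent(s\psi_t)}t\le\frac nV\left(V-\int_{\tilde X}(\omega+s\vartheta)^n\right)=O(s^r).
\end{equation}

Suppose that $\Ent+R\cJ_\alpha-k'N$ is bounded below for some $k'>0$. We apply (\ref{slopeH}), and (\ref{slopeJ}) with $\gamma_Z(\alpha)=0$ and $\gamma_Z(\omega)=-1$. After decreasing $s_0$ independently of $R$ and $k'$, this gives $k's^{r+1}\le C(s^r+Rs^{r+2})$ for $0<s\le s_0$. The choice $s=s_0/\sqrt R$ yields $k'\le C\sqrt R$.
\end{proof}

\subsection{Existence and non-existence}

\begin{proof}[Proof of Theorem \ref{main}]
Assume 3. Points have $\gamma_Z(\alpha)=-c/n<0$, so $\gamma(\alpha)\le0$. Theorem \ref{ineq} and Lemma \ref{ricci} give
\[
\Gamma(\cM_{R\alpha})\ge\sqrt{\kappa R}-2n^2B.
\]
This is positive for $R>4n^4B^2/\kappa$, and then Theorem \ref{cc}(1) provides a solution. Hence 1 holds, with the stated bound. Clearly 1 implies 2.

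Assume 2, and fix $Z$. Theorem \ref{cc}(2), Lemma \ref{ricci} and Proposition \ref{upper} give $\gamma_Z(\alpha)R\le C\sqrt R+2n^2B$ for an unbounded set of $R$. Hence $\gamma_Z(\alpha)\le0$, which is 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $\gamma(\alpha)=0$, the $J$-equation has no solution. It would have one if $\gamma_Z(\alpha)<0$ for every $Z$ \cite{song}, so $\gamma_Z(\alpha)=0$ for some $Z$. By Theorem \ref{ineq}, Proposition \ref{upper} and Lemma \ref{ricci}, there is $C_1$ such that
\[
C_1^{-1}\sqrt R\le\Gamma(\cM_{R\alpha})\le C_1\sqrt R
\]
for all large $R$. For small $\epsilon$ the form $\alpha-\epsilon\omega$ is K\"ahler, and $\Gamma(\cM_{R(\alpha-\epsilon\omega)})=\Gamma(\cM_{R\alpha})-R\epsilon$. This is positive if $R\epsilon^2<C_1^{-2}$ and negative if $R\epsilon^2>C_1^2$. We conclude by Theorem \ref{cc}.
\end{proof}

\section{Proof of Theorem \ref{limit}}

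In this section $\alpha$ is K\"ahler and $\gamma(\alpha)\le0$. For each large $R$ let $u_R\in\cH_0$ solve (\ref{tcsck}). We call $\phi\in\PSH_0$ a \textbf{subsolution} if $\Lambda_{\omega_\phi}\alpha\le c$ in the viscosity sense.

We show that every $L^1$ limit point of $u_R$ is a subsolution (Proposition \ref{limsub}), and that there is at most one subsolution (Proposition \ref{unique}). By the compactness of $\PSH_0$, the whole family $u_R$ then converges to it in $L^1$. The normalised potential of the weak solution is a subsolution, because the inequalities defining it imply the viscosity inequality (\cite[Propositions 2.14 and 2.34]{murakami}; see also \cite[\S2]{fangma}). Theorem \ref{limit} follows.

\subsection{Limit points are subsolutions}

\begin{lemma}\label{volume}
There is $C$ such that $\omega_{u_R}^n\ge C^{-1}\omega^n$ for all large $R$.
\end{lemma}

\begin{proof}
Write $u=u_R$ and $G:=\log(\omega_u^n/\omega^n)$, and let $\bar S$ be the average scalar curvature. At a minimum point of $G$,
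\[
0\le\Lambda_{\omega_u}\ddc G=\Lambda_{\omega_u}\Ric(\omega)-S(\omega_u)=\Lambda_{\omega_u}(\Ric(\omega)-R\alpha)+Rc-\bar S.
\]
For large $R$ we have $\Ric(\omega)\le R\alpha/2$ and $|\bar S|\le Rc/2$. Hence $\Lambda_{\omega_u}\alpha\le3c$ at this point, so $\omega_u\ge\alpha/(3c)$ there. This bounds $\min G$ from below.
\end{proof}

\begin{proposition}\label{limsub}
If $R_j\to\infty$ and $u_{R_j}\to\phi\in\PSH_0$ in $L^1$, then $\phi$ is a subsolution.
\end{proposition}

\begin{proof}
Suppose that the defining condition fails for $q$ at $x$, where we normalise $\max(\phi-q)=0$. As $\phi$ is $\omega$-psh, $\omega_q(x)\ge0$. Add to $q$ a small multiple of a smooth function that equals $|z|^2$ in coordinates centred at $x$ and is positive away from $x$. We may then assume that $x$ is the only maximum point, and that for some $\epsilon>0$
\[
\omega_q>0\quad\text{and}\quad\Lambda_{\omega_q}\alpha\ge c+\epsilon\qquad\text{on an open neighbourhood $U$ of $x$}.
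\]
Choose $t_0>0$ with $\phi-q<-2t_0$ on $X\setminus U$. By Hartogs' lemma, for large $j$ the function $u:=u_{R_j}$ satisfies $u-q\le t_0$ on $X$ and $u-q<-t_0$ on $X\setminus U$. Constants $C$ below are independent of $j$.

For $|t|\le t_0$ let $w_t$ be the largest $\omega$-psh function below $\min(u,q-t)$, and let $K_t:=\{w_t=q-t\}$. Then $K_t\subset U$, $w_{-t_0}=u$, and $0\le w_t-w_{t+h}\le h$ for $h>0$. By \cite[Theorem 2.5]{dr}, $w_t$ has bounded Laplacian. Consequently $\omega_{w_t}=\omega_q$ almost everywhere on $K_t$, and $\omega_{w_t}=\omega_u$ almost everywhere on $\{w_t=u\}$. The measure $\mu_{w_t}$ is carried by the union of these two sets.

Put $m(t):=\mu_{w_t}(K_t)\in[0,1]$. The difference $w_t-w_{t+h}$ equals $h$ on $K_t$, and vanishes on $\{w_{t+h}=u\}$. Hence (\ref{concave}) gives
\begin{align*}
E_\alpha(w_t)-E_\alpha(w_{t+h})&\ge\frac{nh}V\int_{K_t}\alpha\wedge\omega_q^{n-1}\ge(c+\epsilon)\,h\,m(t),\\
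E(w_t)-E(w_{t+h})&\le\int_X(w_t-w_{t+h})\mu_{w_{t+h}}\le h\,m(t+h).
\end{align*}
Sum these over a partition of $[-t_0,t_0]$ into intervals of length $h$, and write $w:=w_{t_0}$. We get $E_\alpha(u)-E_\alpha(w)\ge(c+\epsilon)(E(u)-E(w)-h)$. Letting $h\to0$, and then using (\ref{concave}) and Lemma \ref{volume}, we find
\begin{equation}\label{gain}
\cJ_\alpha(u)-\cJ_\alpha(w)\ge\epsilon\,(E(u)-E(w))\ge\epsilon\int_X(u-w)\mu_u\ge C^{-1}\int_X\max(u-q+t_0,0)\,\omega^n.
\end{equation}
As $j\to\infty$ the last integral tends to $\int_X\max(\phi-q+t_0,0)\,\omega^n$. This is positive, since the supremum of a quasi-psh function equals its essential supremum.

On the other hand, at almost every point the density $\omega_w^n/\omega^n$ equals $0$, $\omega_u^n/\omega^n$ or $\omega_q^n/\omega^n$. Since $s\log s\ge-1/e$, this gives $\Ent(w)\le\Ent(u)+C$. As $0\le u-w\le2t_0$, we also have $|\cJ_{\Ric(\omega)}(u)-\cJ_{\Ric(\omega)}(w)|\le C$. By Theorem \ref{cc}(2), $\cM_{R_j\alpha}(u)\le\cM_{R_j\alpha}(w)$. Thus $\cJ_\alpha(u)-\cJ_\alpha(w)\le C/R_j$, which contradicts (\ref{gain}) for large $j$.
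\end{proof}

\subsection{Uniqueness of the subsolution}

The following is a variant of Murakami's uniqueness theorem in which only an inequality is assumed. Its proof is modelled on an envelope argument of Darvas--Di Nezza--Lu \cite{ddl} for the Monge--Amp\`ere operator.

\begin{proposition}\label{unique}
There is at most one subsolution.
\end{proposition}

\begin{proof}
By Theorem \ref{gc}, the $J$-equation for $\alpha+\omega/j$ has a solution $w_j\in\cH_0$. With $b_j:=c+n/j$ we then have $Q_{b_j}(\omega_{w_j})>0$. Pass to a subsequence along which $w_j\to w_\infty\in\PSH_0$ in $L^1$. We show that every subsolution $\phi$ equals $w_\infty$.

Let $\tau>\operatorname{ess\,inf}(\phi-w_\infty)$. Let $a\in(0,1)$ be so small that $\{(1-a)\phi-w_\infty<\tau\}$ has positive measure. There is then $m>0$ such that the open sets $U_j:=\{(1-a)\phi-w_j<\tau\}$ satisfy $\int_{U_j}\alpha^n>m$ for large $j$. Choose smooth $\zeta_j:X\to[0,1]$ supported in $U_j$ with $\int_X\zeta_j\alpha^n=m$. Put $K:=2a^{-n-1}$ and $s_j:=(K-1)(b_j-c)V/m$. Since $s_j\to0$, for large $j$ Theorem \ref{gc} gives $v_j\in\cH_0$ with
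\[
Q_{b_j}(\omega_{v_j})=KQ_{b_j}(\omega_{w_j})-s_j\zeta_j\alpha^n.
\]

Let $x$ be a maximum point of $av_j+(1-a)\phi-w_j$. As $\phi$ is a subsolution, at $x$ we have $\omega_{w_j}=a\omega_{v_j}+(1-a)\chi$ with $\chi>0$ and $\Lambda_\chi\alpha\le c$. Thus, at $x$,
\[
\omega_{w_j}^n\ge a^n\omega_{v_j}^n,\qquad b_j-\Lambda_{\omega_{w_j}}\alpha\ge a\,(b_j-\Lambda_{\omega_{v_j}}\alpha).
\]
If $x\notin U_j$, then $Q_{b_j}(\omega_{v_j})>0$ at $x$. Multiplying the two inequalities gives $Q_{b_j}(\omega_{w_j})\ge a^{n+1}Q_{b_j}(\omega_{v_j})=2Q_{b_j}(\omega_{w_j})$ there, which is impossible. So $x\in U_j$, and hence $av_j+(1-a)\phi-w_j\le\tau$ on $X$. Integration gives
\[
\int_X((1-a)\phi-w_j)\mu_0\le\tau+Ca,
\]
where $C$ depends only on $\omega$. Let $j\to\infty$, then $a\to0$, and then let $\tau$ decrease to the essential infimum. We find that the mean of $\phi-w_\infty$ is at most its essential infimum. So $\phi-w_\infty$ is constant, and the constant is $0$ by the normalisation.
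\end{proof}

\section{Proof of Corollary \ref{cor}}

By definition (b) implies (a). Deformation to the normal cone shows that (a) implies $J$-nefness \cite{lejsze}, and by Theorem \ref{main} $J$-nefness is equivalent to (c). It remains to deduce (b) and (\ref{naineq}) from $J$-nefness.

A normal ample test configuration $\mathcal X$, with a smooth positively curved $S^1$-invariant metric near its central fibre, defines a ray in $\cH$. By Boucksom--Hisamoto--Jonsson \cite[\S3]{bhj2}, the functionals $\Ent$, $\cJ_\alpha$ and $N$ have slopes at infinity $\mathbf h$, $\mathbf j$ and $\mathbf n$ along this ray. Up to positive normalising factors independent of $\mathcal X$, these are $H^{\mathrm{NA}}(\mathcal X)$, $\cJ^{\mathrm{NA}}_{L'}(\mathcal X)$ and $\|\mathcal X\|_m$. Theorem \ref{ineq} gives
\[
\mathbf h+R\,\mathbf j\ge\sqrt{\kappa R}\;\mathbf n\qquad\text{for all }R>0.
\]
Letting $R\to\infty$ shows that $\mathbf j\ge0$, and that $\mathbf j>0$ if $\mathbf n>0$. This is (b). When $\mathbf n>0$, the choice $R=\kappa\mathbf n^2/(4\mathbf j^2)$ gives $\kappa\mathbf n^2\le4\mathbf h\mathbf j$. This proves (\ref{naineq}), which is trivial when $\mathbf n=0$.

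\begin{thebibliography}{99}

\bibitem{aubin} T.~Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978).

\bibitem{bb} R.~Berman and B.~Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem{bdl} R.~Berman, T.~Darvas, and C.H.~Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. \textbf{21} (2017).

\bibitem{bhj1} S.~Boucksom, T.~Hisamoto, and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017).

\bibitem{bhj2} S.~Boucksom, T.~Hisamoto, and M.~Jonsson, \emph{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. \textbf{21} (2019).

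\bibitem{gchen} G.~Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. \textbf{225} (2021). Numbering as in arXiv:1905.10222.

\bibitem{clnq} G.~Chen, J.~Liu, S.~Nie, and S.~Qu, \emph{Birational critical slopes and cone duality}, with an appendix by Y.~Xu, arXiv:2612.19755.

\bibitem{chengeod} X.X.~Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. \textbf{56} (2000).

\bibitem{chenflow} X.X.~Chen, \emph{A new parabolic flow in K\"ahler manifolds}, Comm. Anal. Geom. \textbf{12} (2004).

\bibitem{chenpath} X.X.~Chen, \emph{On the existence of constant scalar curvature K\"ahler metric: a new perspective}, arXiv:1506.06423.

\bibitem{chencheng} X.X.~Chen and J.~Cheng, \emph{On the constant scalar curvature K\"ahler metrics (II): existence results}, J. Amer. Math. Soc. \textbf{34} (2021). Numbering as in arXiv:1801.00656.

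\bibitem{chiose} I.~Chiose, \emph{The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. \textbf{26} (2016).

\bibitem{colsze} T.~Collins and G.~Sz\'ekelyhidi, \emph{Convergence of the J-flow on toric manifolds}, J. Differential Geom. \textbf{107} (2017).

\bibitem{ddl} T.~Darvas, E.~Di Nezza, and C.H.~Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. \textbf{771} (2021).

\bibitem{dr} T.~Darvas and Y.~Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge--Amp\`ere equation, and rooftop obstacle problems}, J. Math. Soc. Japan \textbf{68} (2016).

\bibitem{datarpingali} V.~Datar and V.~Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. \textbf{31} (2021).

\bibitem{dp} J.-P.~Demailly and M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004).

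\bibitem{dervan} R.~Dervan, \emph{Uniform stability of twisted constant scalar curvature K\"ahler metrics}, Int. Math. Res. Not. (2016).

\bibitem{fangma} H.~Fang and B.~Ma, \emph{The J-null locus and local regularity of weak solutions of the semistable J-equation}, arXiv:2609.26340.

\bibitem{fu} X.~Fu, \emph{On the Datar--Mete--Song minimal slope conjecture}, arXiv:2608.01198.

\bibitem{gz} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem{gpt} B.~Guo, D.H.~Phong, and F.~Tong, \emph{On $L^\infty$ estimates for complex Monge--Amp\`ere equations}, Ann. of Math. \textbf{198} (2023).

\bibitem{hashimoto} Y.~Hashimoto, \emph{Existence of twisted constant scalar curvature K\"ahler metrics with a large twist}, arXiv:1508.00513.

\bibitem{hattori} M.~Hattori, \emph{A decomposition formula for J-stability and its applications}, arXiv:2103.04603.

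\bibitem{lamari} A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem{lejsze} M.~Lejmi and G.~Sz\'ekelyhidi, \emph{The J-flow and stability}, Adv. Math. \textbf{274} (2015).

\bibitem{liufinite} J.~Liu, \emph{Finiteness of null subvarieties and optimal destabilizers for the J-equation}, arXiv:2609.14713.

\bibitem{liuslope} J.~Liu, \emph{The J-equation at the birational minimal slope}, arXiv:2609.28411.

\bibitem{murakami} R.~Murakami, \emph{Weak solutions of the generalized Monge--Amp\`ere equation and the supercritical deformed Hermitian--Yang--Mills equation: boundary cases}, arXiv:2605.29258.

\bibitem{popovici} D.~Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. \textbf{364} (2016).

\bibitem{sd} Z.~Sj\"ostr\"om Dyrefelt, \emph{Optimal lower bounds for Donaldson's J-functional}, arXiv:1907.01486.

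\bibitem{song} J.~Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

\bibitem{stoppa} J.~Stoppa, \emph{Twisted constant scalar curvature K\"ahler metrics and K\"ahler slope stability}, J. Differential Geom. \textbf{83} (2009).

\bibitem{tian} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987).

\bibitem{yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978).

\bibitem{zeng} Y.~Zeng, \emph{Deformations from a given K\"ahler metric to a twisted cscK metric}, Asian J. Math. \textbf{23} (2019).

\bibitem{zhang} K.~Zhang, \emph{A quantization proof of the uniform Yau--Tian--Donaldson conjecture}, J. Eur. Math. Soc. \textbf{26} (2024).

\end{thebibliography}

\end{document}
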